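\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathrm{D}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Hol}{Hol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Dihedral NDCI-groups and NCI-groups]
{A short proof of the classification of dihedral NDCI-groups and NCI-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is an NDCI-group if its normal Cayley digraphs all have the
Cayley isomorphism property, and an NCI-group if its normal Cayley graphs all
have it. Xie, Feng and Zhou showed that for the dihedral group of order
$2n\geq4$, each of these conditions holds exactly when $n$ is odd or
$n\in\{2,4\}$. In this paper we give a short, self-contained proof of their
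theorem. For odd $n$, one commutator replaces the induction over the prime
divisors of $n$ and all the Sylow and Hall theory supporting it. The case $n=4$
is settled without a computer.
\end{abstract}

\maketitle

\noindent{\footnotesize\textsc{Keywords.} Dihedral group, normal Cayley
digraph, holomorph, NCI-group, NDCI-group.}

\section{Introduction}

All groups and digraphs below are finite, and digraphs have no loops or multiple
arcs. A graph is regarded as a digraph with a symmetric arc set, and
$\Aut(\Gamma)$ is the automorphism group of a digraph $\Gamma$.

For a group $G$ and $S\subseteq G\setminus\{1\}$, the \emph{Cayley digraph}
$\Cay(G,S)$ has the elements of $G$ as vertices and the pairs $(g,sg)$, with
$g\in G$ and $s\in S$, as arcs. It is a graph when $S=S^{-1}$. We call it a
\emph{CI-digraph} (a \emph{CI-graph} when $S=S^{-1}$) if every
$T\subseteq G\setminus\{1\}$ with $\Cay(G,T)\cong\Cay(G,S)$ is the image of $S$
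under an automorphism of $G$. If this holds for all Cayley digraphs of $G$, then
$G$ is a \emph{DCI-group}, and if it holds for all Cayley graphs, then $G$ is a
\emph{CI-group}.

The study of these groups goes back to a question of \'Ad\'am~\cite{Ad}; see the
survey~\cite{Li}. The cyclic ones were determined by Muzychuk~\cite{Mu1,Mu2}.
For dihedral groups, Dobson, Muzychuk and Spiga~\cite{DMS} obtained strong
restrictions on the order, and Kov\'acs and Somlai~\cite{KS} proved that those
of square-free order are DCI-groups.

The maps $R(g)\colon x\mapsto xg$, for $g\in G$, form a regular subgroup $R(G)$
of $\Aut(\Cay(G,S))$. Following Xu~\cite{Xu}, we call $\Cay(G,S)$ \emph{normal}
if this subgroup is normal. The group $G$ is an \emph{NDCI-group} if its normal
Cayley digraphs are CI-digraphs, and an \emph{NCI-group} if its normal Cayley
graphs are CI-graphs. Li~\cite{Li} asked which normal Cayley digraphs fail to be
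CI-digraphs. Xie, Feng, Ryabov and Liu~\cite{XFRL} determined the cyclic
NDCI-groups and NCI-groups, and Xie, Feng and Zhou~\cite{XFZ} determined the
dihedral ones. Our purpose is to give a simpler proof of the latter result.

\begin{thm}[Xie, Feng and Zhou]\label{main}
For the dihedral group $\D_{2n}$ of order $2n$, where $n\geq2$, these three
conditions are equivalent:
\begin{enumerate}
\item $\D_{2n}$ is an NDCI-group;
\item $\D_{2n}$ is an NCI-group;
\item $n$ is odd or $n\in\{2,4\}$.
\end{enumerate}
\end{thm}

The main task is to show, for odd $n$, that a normal Cayley digraph of $\D_{2n}$
has only one regular dihedral group of automorphisms. Most of~\cite{XFZ} goes
into locating the rotations of such a group inside the holomorph of $\D_{2n}$.
This is done by induction over the prime divisors of $n$, using Hall subgroups,
metacyclic $p$-groups and a non-normality criterion for generalised wreath
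products. A prime-by-prime method is also used for cyclic groups in~\cite{YFYZ}
and for generalised quaternion groups in~\cite{YDFK}.

We avoid all of this. For odd $n$ every rotation is a commutator, and a
commutator in the holomorph acts as a translation on each of the two cosets of
the cyclic subgroup of order $n$. What remains is one short lemma, valid for all
$n\geq3$, in which $n$ is never factorised. The same lemma, with a list of five
graphs, settles $n=4$, for which~\cite{XFZ} relies on \textsc{Magma} and only
indicates a check by hand.

Several ingredients come from earlier work. The device in Lemma~\ref{key} of
applying an automorphism on one coset and the identity on the other is taken
from the last step of the proof in~\cite{XFZ}; see also
\cite[Lemma~3.1(2)]{YDFK}. We verify it on pairs of vertices, as in Wielandt's
theory of $2$-closure~\cite{Wi}. The prism in Lemma~\ref{prism} and the count of
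its $4$-cycles are from~\cite{XFZ}, and the isomorphism used there is a special
case of \cite[Lemma~3.2]{XFK}. Regular dihedral subgroups of the holomorph have
also been studied by Kohl~\cite{Ko}, in connection with Hopf--Galois theory. No
result of these papers is assumed in our proof.

\section{Preliminaries}

Permutations act on the right, and $g^h=h^{-1}gh$. The \emph{holomorph}
$\Hol(G)$ of a group $G$ is the normaliser of $R(G)$ in the symmetric group on
$G$. It equals $R(G)\rtimes\Aut(G)$, and its stabiliser of $1$ is $\Aut(G)$; see
\cite[Chapter~7]{Ro}. So a Cayley digraph $\Gamma$ of $G$ is normal precisely
when $\Aut(\Gamma)\leq\Hol(G)$.

We need the following special case of Babai's criterion~\cite{Ba}.

\begin{pro}\label{babai}
Let $\Gamma=\Cay(G,S)$. If $R(G)$ is the only regular subgroup of $\Aut(\Gamma)$
isomorphic to $G$, then $\Gamma$ is a CI-digraph.
\end{pro}

\begin{proof}
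Let $f$ be an isomorphism from $\Cay(G,T)$ to $\Gamma$. After composing with an
element of $R(G)$, we may assume that $f$ fixes $1$. The group $f^{-1}R(G)f$ is
a regular subgroup of $\Aut(\Gamma)$, so it equals $R(G)$. Hence $f$ lies in
$\Hol(G)$ and fixes $1$, which gives $f\in\Aut(G)$. Comparing the out-neighbours
of $1$, we get $T^f=S$.
\end{proof}

The next fact is used only for $n=4$.

\begin{pro}\label{eight}
If a digraph $\Gamma$ has a regular group of automorphisms isomorphic to
$\ZZ_2^3$, then $|\Aut(\Gamma)|$ does not divide $64$.
\end{pro}

\begin{proof}
Identifying the vertices with the regular group, we have
$\Gamma\cong\Cay(\ZZ_2^3,X)$ for some $X$. Passing to the complement if
necessary, assume $|X|\leq3$. Then $X$ is linearly independent over $\ZZ_2$, or
consists of the three non-zero vectors of a plane. So $\Gamma$ is $8K_1$,
$4K_2$, $2C_4$, the cube or $2K_4$. These graphs have $8!$, $384$, $128$, $48$
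and $1152$ automorphisms, respectively.
\end{proof}

\section{Holomorphs of dihedral groups}

Let $n\geq3$ and $\D_{2n}=\langle a,b\mid a^n=b^2=1,\ a^b=a^{-1}\rangle$. We
write $b^ia^x$ as $(i,x)\in\ZZ_2\times\ZZ_n$, and call the two cosets
$L_i=\{i\}\times\ZZ_n$ of $\langle a\rangle$ the \emph{layers}. For
$s,t\in\ZZ_n$, the \emph{shift} $\tau(s,t)$ is the permutation
\[
(0,x)\mapsto(0,x+s),\qquad (1,x)\mapsto(1,x+t).
\]
In this notation,
\begin{equation}\label{regular}
R(a)=\tau(1,1),\qquad R(ba^c)\colon(i,x)\mapsto(i+1,\,c-x).
\end{equation}
The automorphisms of $\D_{2n}$ are given by $a\mapsto a^u$, $b\mapsto ba^c$,
where $c\in\ZZ_n$ and $u$ lies in the unit group $\ZZ_n^*$. In particular,
$|\Hol(\D_8)|=8\cdot8=64$.

\begin{lem}\label{hol}
Let $n\geq3$. Each $g\in\Hol(\D_{2n})$ has the form
\begin{equation}\label{form}
(i,x)\mapsto(i+\varepsilon,\,ux+c_i)
\end{equation}
with $\varepsilon\in\ZZ_2$, $u\in\ZZ_n^*$ and $c_0,c_1\in\ZZ_n$; we call $u$ the
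\emph{multiplier} of $g$. Moreover:
\begin{enumerate}
\item every commutator in $\Hol(\D_{2n})$ is a shift;
\item if $g$ interchanges the layers, then $\tau(s,t)^g=\tau(ut,us)$.
\end{enumerate}
\end{lem}

\begin{proof}
The automorphism $a\mapsto a^u$, $b\mapsto ba^c$ sends $(0,x)$ to $(0,ux)$ and
$(1,x)$ to $(1,ux+c)$. So it has the form~\eqref{form}, as do the maps
in~\eqref{regular}. Composition preserves this form, adding the values of
$\varepsilon$ and multiplying the values of $u$. Thus every element of
$\Hol(\D_{2n})$ has the form~\eqref{form}, and $g\mapsto(\varepsilon,u)$ is a
homomorphism to the abelian group $\ZZ_2\times\ZZ_n^*$. Its kernel consists of
shifts, which proves~(1). If $\varepsilon=1$, then $g$ turns a translation by
$d$ on one layer into a translation by $ud$ on the other, which proves~(2).
\end{proof}

\section{Proof of Theorem~\ref{main}}

We keep the notation of Section~3. The first lemma reduces the positive part of
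the theorem to showing that one element is a shift.

\begin{lem}\label{key}
Let $\Gamma$ be a normal Cayley digraph of $\D_{2n}$, where $n\geq3$. Let
$H=\langle v,w\mid v^n=w^2=1,\ v^w=v^{-1}\rangle$ be a regular subgroup of
$A=\Aut(\Gamma)$. If $v$ is a shift, then $H=R(\D_{2n})$.
\end{lem}

\begin{proof}
By normality, Lemma~\ref{hol} applies to all elements of $A$. As
$\langle v\rangle$ is semiregular of order $n$, it is transitive on $L_0$.
Replacing $v$ by another generator of $\langle v\rangle$, we may therefore
assume that $v=\tau(1,t)$. As $H$ is transitive, $w$ interchanges the layers.
If $u$ is its multiplier, then $v^w=v^{-1}$ reads $\tau(ut,u)=\tau(-1,-t)$.
Hence $t=-u$ is a unit, and for some $c_0,c_1\in\ZZ_n$,
\[
w\colon(i,x)\mapsto(i+1,\,c_i-tx).
\]

Define a permutation $\varphi$ of the vertices by
\[
(0,x)\mapsto(0,tx),\qquad (1,y)\mapsto(1,y).
\]
On $L_0$ it agrees with $wR(ba^{c_0})\in A$. For each $x$, it agrees on
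$\{(0,x)\}\cup L_1$ with
\[
\tau\big((t-1)x,\,0\big)=\big(R(a)^tv^{-1}\big)^x\in A.
\]
Any two vertices lie together in one of these sets, so $\varphi$ maps arcs to
arcs, and $\varphi\in A$. But by~\eqref{form}, an element of $A$ has the same
multiplier on both layers. Therefore $t=1$ and $v=R(a)$. Now
$w^2=\tau(c_1-c_0,\,c_0-c_1)$ is the identity, so $c_0=c_1$ and
$w=R(ba^{c_0})$. Thus $H=R(\D_{2n})$.
\end{proof}

The second lemma supplies the counterexamples.

\begin{lem}\label{prism}
For even $n\geq6$, the graph $\Sigma=\Cay(\D_{2n},\{a,a^{-1},b\})$ is normal and
is not a CI-graph.
\end{lem}

\begin{proof}
The neighbours of $(i,x)$ in $\Sigma$ are $(i,x\pm1)$ and $(i+1,x)$. So $\Sigma$
is a prism: an $n$-cycle on each layer, with $n$ rungs joining the two. Since
$n>4$, a rung lies on two $4$-cycles and any other edge on only one. An
automorphism fixing $(0,0)$ therefore permutes the rungs, preserves the cycle on
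$L_0$, and is determined by its action on that cycle. There are at most two such
automorphisms, so $R(\D_{2n})$ has index at most $2$ in $\Aut(\Sigma)$ and is
normal.

Let $T=\{ba,ba^{-1},b\}$. The neighbours of $(i,x)$ in $\Cay(\D_{2n},T)$ are
$(i+1,x\pm1)$ and $(i+1,x)$. Hence the map $(i,x)\mapsto(i+x,x)$, which is well
defined because $n$ is even, is an isomorphism from $\Sigma$ to
$\Cay(\D_{2n},T)$. But $T$ consists of involutions and $a$ is not one, so no
automorphism of $\D_{2n}$ maps $\{a,a^{-1},b\}$ to $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition (1) implies (2) by definition, and (2) implies (3) by
Lemma~\ref{prism}. We show that (3) implies (1).

If $n=2$, then $\Aut(\D_4)$ induces every permutation of the three non-identity
elements. So any two connection sets of equal size are equivalent under
$\Aut(\D_4)$, and all Cayley digraphs of $\D_4$ are CI-digraphs.

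Let $n\geq3$, let $\Gamma$ be a normal Cayley digraph of $\D_{2n}$, and let
$H=\langle v,w\rangle$ be a regular dihedral subgroup of $A=\Aut(\Gamma)$, with
generators as in Lemma~\ref{key}. By that lemma and Proposition~\ref{babai}, it
is enough to prove that $v$ is a shift. Since $v^2=w^{-1}v^{-1}wv$ is a
commutator, Lemma~\ref{hol}(1) shows that $v^2$ is a shift.

\medskip\noindent\textbf{Case 1:} $n$ is odd.

Then $v=(v^2)^{(n+1)/2}$ is a shift.

\medskip\noindent\textbf{Case 2:} $n=4$.

Here all multipliers are $\pm1$. A map~\eqref{form} with $\varepsilon=0$ and
$u=-1$ is an involution, whereas $v$ has order $4$. So $v$ is a shift if it
preserves the layers.

Suppose that $v$ interchanges the layers. The subgroup $K$ of $H$ preserving
them has index $2$ and is not $\langle v\rangle$, so
$K=\langle v^2,k\rangle\cong\ZZ_2^2$ for some $k$. It is regular on each layer.
The only shift that is an involution without fixed points is
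$\tau(2,2)=R(a^2)$. Hence $v^2=R(a^2)$, and $k$ is not a shift, so
\[
k\colon(i,x)\mapsto(i,\,d_i-x).
\]
Both $d_0$ and $d_1$ are odd, since $k$ has no fixed point. Choose $c\in\ZZ_4$
with $2c=d_0+d_1$, and put $r=R(ba^c)$. The involution $r$ commutes with
$R(a^2)$. It also commutes with $k$, because
\[
(i,x)^{kr}=(i+1,\,x+c-d_i)=(i+1,\,x+d_{i+1}-c)=(i,x)^{rk}.
\]
As $r$ interchanges the layers, $K\times\langle r\rangle\cong\ZZ_2^3$ is a
regular subgroup of $A$. But $|A|$ divides $|\Hol(\D_8)|=64$, contrary to
Proposition~\ref{eight}. So $v$ preserves the layers and is a shift.
\end{proof}

\end{document}
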